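# The Fino–Vezzoni conjecture for abelian ideals of codimension two, by one orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Zheng proved that a complex structure on a unimodular Lie algebra with an abelian ideal of codimension two admits a Kähler metric if it admits a balanced metric and a pluriclosed metric. We give a short, self-contained proof by linear algebra. The Kähler metric is obtained explicitly from the two given metrics by one orthogonal projection. The proof uses neither the classification of Cao and Zheng nor the compactness and variational argument of Kwong.

## 1. Introduction

Let $\mathfrak g$ be a real Lie algebra of dimension $2n$. It is *unimodular* if $\operatorname{tr}\operatorname{ad}_x=0$ for all $x$. A *complex structure* is a linear map $J$ with $J^2=-1$ and

$$[Jx,Jy]=[x,y]+J[Jx,y]+J[x,Jy]. \tag{1}$$

By a *Hermitian form* we mean a $J$-invariant real symmetric bilinear form $s$, and we put $\omega_s(x,y)=s(Jx,y)$. The form $s$ is *pluriclosed* if $\partial\bar\partial\omega_s=0$. A *metric* is a positive definite Hermitian form. It is *balanced* if $d(\omega_s^{n-1})=0$, and *Kähler* if $d\omega_s=0$.

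Fino and Vezzoni [FV15] conjectured that a compact complex manifold with a balanced metric and a pluriclosed metric also has a Kähler metric. We reprove the following result.

**Theorem A** (Cao–Zheng, Li–Zheng). *Let $\mathfrak g$ be a unimodular Lie algebra with an abelian ideal $\mathfrak a$ of codimension two, and let $J$ be a complex structure on $\mathfrak g$. If $(\mathfrak g,J)$ admits a balanced metric and a pluriclosed metric, then it admits a Kähler metric.*

### Previous results

Li and Zheng [LZ] proved the case $J\mathfrak a=\mathfrak a$. The case $J\mathfrak a\ne\mathfrak a$ is the main theorem of Cao and Zheng [CZ]. They compute the structure constants in adapted frames. They then distinguish three types of $J$ when $\mathfrak g/\mathfrak a$ is non-abelian, and three values of a rank when it is abelian.

Fusi and Gentili [FG], building on [FS] and [FV26], proved the conjecture for unimodular two-step solvable Lie algebras. This covers the case where $\mathfrak g/\mathfrak a$ is abelian.

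The most general result, and the simplest earlier proof that I know, is due to Kwong [K]. He treats all compact quotients of complex homogeneous spaces with compact isotropy. His proof has three steps.

1. The invariant balanced metrics are the critical points of the volume on the slices $\{\omega+(d\alpha)^{1,1}>0\}$, where $\alpha$ runs over invariant 1-forms.
2. If a balanced metric exists, each slice is bounded. By compactness the volume then has an interior maximum.
3. If $\omega$ is pluriclosed, the maximizer is both balanced and pluriclosed. It is therefore Kähler, by a theorem of Alexandrov and Ivanov [AI].

Cao and Chen [CC, §4] carried out this maximization without a lattice. In that form Kwong's argument applies to every unimodular Lie algebra, and so proves Theorem A.

### What is new

The existence statement is thus known. The new point is that, in the setting of Theorem A, finding the Kähler metric is a *linear* problem with an explicit solution.

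**Theorem B.** *Let $\mathfrak g$ be a unimodular Lie algebra with a complex structure $J$, a balanced metric $b$ and a pluriclosed metric $h$. Let $\mathfrak k$ be a $J$-invariant abelian ideal of real codimension $2r\le4$. Choose a $b$-orthonormal basis $e_1,Je_1,\dots,e_r,Je_r$ of the $b$-orthogonal complement of $\mathfrak k$, and define*

$$L:\mathfrak k^r\to\mathfrak g,\qquad L(z_1,\dots,z_r)=\sum_{j=1}^r\big([e_j,Jz_j]+[z_j,Je_j]\big).$$

*Give $\mathfrak g^r$ the inner product $h\oplus\dots\oplus h$, and let $(w_1,\dots,w_r)$ be the component of $(e_1,\dots,e_r)$ orthogonal to $\ker L$. Let $m$ be the metric that equals $h$ on $\mathfrak k$ and makes $w_1,Jw_1,\dots,w_r,Jw_r$ orthonormal and orthogonal to $\mathfrak k$. Then $m$ is Kähler.*

The metric $m$ is well defined because $w_j-e_j\in\mathfrak k$.

**Theorem B implies Theorem A.** Put $\mathfrak k=\mathfrak a\cap J\mathfrak a$, which is abelian and $J$-invariant. If $J\mathfrak a=\mathfrak a$, Theorem B applies at once. Otherwise $\mathfrak a+J\mathfrak a$ has even dimension greater than $2n-2$. Hence $\mathfrak a+J\mathfrak a=\mathfrak g$, and $\mathfrak k$ has codimension four.

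For $x\in\mathfrak a$ and $z\in\mathfrak k$ we have $[x,z]=[x,Jz]=0$, so (1) gives $J[Jx,z]=[Jx,Jz]$. Both $[Jx,z]$ and $[Jx,Jz]$ lie in $\mathfrak a$, so $[Jx,z]\in\mathfrak k$. Thus $\mathfrak k$ is an ideal, and Theorem B applies. ∎

## 2. Notation and standard facts

The differential on a Lie algebra is

$$d\beta(x_0,\dots,x_p)=\sum_{i<j}(-1)^{i+j}\beta([x_i,x_j],x_0,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_p).$$

To a Hermitian form $s$ we attach the 3-form $H_s=-d\omega_s(J\cdot,J\cdot,J\cdot)=i(\bar\partial-\partial)\omega_s$. Explicitly,

$$H_s(x,y,z)=s([Jx,Jy],z)+s([Jy,Jz],x)+s([Jz,Jx],y). \tag{2}$$

So $s$ is pluriclosed if and only if $dH_s=0$, and a metric $s$ is Kähler if and only if $H_s=0$.

Call a list of vectors $(u_1,Ju_1,\dots,u_p,Ju_p)$ **null** if $\sum_i[u_i,Ju_i]=0$. Orthonormal bases will always be taken in this paired form.

**(a)** *On a unimodular Lie algebra of dimension $N$, every $(N-1)$-form is closed.*

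Indeed, such a form is $\iota_x\mu$ for a volume form $\mu$, and $d\iota_x\mu=-(\operatorname{tr}\operatorname{ad}_x)\mu$.

**(b)** *If $\mathfrak g$ is unimodular, a metric with orthonormal basis $(e_1,Je_1,\dots,e_n,Je_n)$ is balanced if and only if this basis is null.*

Indeed, for every $\alpha\in\mathfrak g^*$, fact (a) gives

$$\alpha\wedge d(\omega^{n-1})=d\alpha\wedge\omega^{n-1}=-\tfrac1n\,\alpha\Big(\sum_i[e_i,Je_i]\Big)\,\omega^n.$$

**(c)** *For every $\alpha\in\mathfrak g^*$, the Hermitian form $s_\alpha(x,y)=\alpha([x,Jy]+[y,Jx])$ is pluriclosed.*

Indeed, $\omega_{s_\alpha}=-2(d\alpha)^{1,1}=-2(\bar\partial\alpha^{1,0}+\partial\alpha^{0,1})$, and $\partial\bar\partial$ kills both terms.

## 3. Proof of Theorem B

We use one identity, and we use it twice.

**Lemma 1.** *If $H$ is a closed 3-form on $\mathfrak g$ and $U,V$ are null lists, then*

$$\sum_{u\in U,\ v\in V}H([Ju,Jv],u,v)=0.$$

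*Proof.* Write $F(u,v)=H([Ju,Jv],u,v)$. The six terms in the definition of $dH$ are

$$\begin{aligned}0=dH(u,Ju,v,Jv)={}&F(u,v)+F(Ju,v)+F(u,Jv)+F(Ju,Jv)\\&-H([u,Ju],v,Jv)-H([v,Jv],u,Ju).\end{aligned}$$

Put $u=u_i$ and $v=v_j$, and sum over $i,j$. The first line gives the required sum. The second gives zero, because $U$ and $V$ are null. ∎

**Lemma 2.** *A pluriclosed metric $m$ with a null orthonormal basis $E$ is Kähler.*

*Proof.* Let $H=H_m$. Expand one factor by (2), and then use cyclic symmetry and Lemma 1:

$$\sum_{x,y,z\in E}H(x,y,z)^2=3\sum_{x,y,z\in E}m([Jx,Jy],z)\,H(z,x,y)=3\sum_{x,y\in E}H([Jx,Jy],x,y)=0.$$

Hence $H=0$. ∎

**Lemma 3.** *Under the hypotheses of Theorem B, every Hermitian form $s$ with $s(\mathfrak g,\mathfrak k)=0$ is pluriclosed.*

*Proof.* Since $\mathfrak k$ is a $J$-invariant ideal, $H_s$ is the pullback of a 3-form on $\mathfrak g/\mathfrak k$. This quotient has dimension at most four. By (a), it suffices to show that it is unimodular.

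For $v\in\mathfrak g$ define $A_v:\mathfrak k\to\mathfrak k$ by $A_vz=[Jv,Jz]$. As $\mathfrak k$ is abelian, (2) gives

$$H_h([Jv,Jz],v,z)=h(A_vz,A_vz)-h(A_v^2z,z)\qquad(z\in\mathfrak k).$$

Let $E$ be a $b$-orthonormal basis of $\mathfrak g$; it is null by (b). An $h$-orthonormal basis of $\mathfrak k$ is also null, because $\mathfrak k$ is abelian. Lemma 1, applied to $H_h$ and these two lists, gives

$$0=\sum_{v\in E}\operatorname{tr}(A_v^*A_v-A_v^2)=\tfrac12\sum_{v\in E}\|A_v-A_v^*\|^2,$$

where adjoints and Hilbert–Schmidt norms refer to $h$.

So each $A_v$ is symmetric. Since $J$ is skew, $\operatorname{ad}_{Jv}|_{\mathfrak k}=-A_vJ$ has trace zero. Thus every $\operatorname{ad}_x$ is traceless on $\mathfrak k$. It is also traceless on $\mathfrak g$, and hence on $\mathfrak g/\mathfrak k$. ∎

**Proof of Theorem B.** We check the two hypotheses of Lemma 2.

*The metric $m$ has a null orthonormal basis.* Complete the $e_j,Je_j$ to a $b$-orthonormal basis of $\mathfrak g$ with vectors of $\mathfrak k$. Since $\mathfrak k$ is abelian, (b) gives $\sum_{j=1}^r[e_j,Je_j]=0$. By construction $w_j=e_j+z_j$ with $z=(z_1,\dots,z_r)\in\ker L$. Therefore

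$$\sum_j[w_j,Jw_j]=\sum_j[e_j,Je_j]+L(z)+\sum_j[z_j,Jz_j]=0.$$

So the $w_j,Jw_j$, together with an $h$-orthonormal basis of $\mathfrak k$, form a null $m$-orthonormal basis.

*The metric $m$ is pluriclosed.* By construction, the linear functional $(y_1,\dots,y_r)\mapsto\sum_jh(w_j,y_j)$ on $\mathfrak k^r$ vanishes on $\ker L$. It therefore equals $\alpha\circ L$ for some $\alpha\in\mathfrak g^*$. The form $s_\alpha$ vanishes on $\mathfrak k\times\mathfrak k$, so, taking one component at a time,

$$h(w_j,y)=s_\alpha(e_j,y)=s_\alpha(w_j,y)\qquad(y\in\mathfrak k).$$

Thus the Hermitian form $h-s_\alpha$ equals $h$ on $\mathfrak k$, and it makes each $w_j$, hence also each $Jw_j$, orthogonal to $\mathfrak k$. The same is true of $m$. Consequently

$$m=h-s_\alpha+s$$

for a Hermitian form $s$ with $s(\mathfrak g,\mathfrak k)=0$. The three terms are pluriclosed by hypothesis, by (c) and by Lemma 3, respectively.

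By Lemma 2, $m$ is Kähler. ∎

This completes the proofs of Theorems A and B.

## 4. Remarks

**The projection cannot be omitted.** Let $\mathfrak g$ have basis $x,Jx,y,Jy,z,Jz$, with nonzero brackets $[Jx,z]=Jz$ and $[Jx,Jz]=-z$. Take $\mathfrak a=\langle x,y,z,Jz\rangle$, so that $\mathfrak k=\langle z,Jz\rangle$. The metric $h$ that makes this basis orthonormal is Kähler.

Let $b$ make $e_1=x$, $e_2=y+z$, $z$ and their images under $J$ orthonormal. It is balanced by (b), and it equals $h$ on $\mathfrak k$. Using $e_j$ in place of $w_j$ would give $m=b$, which is not Kähler because $H_b(x,e_2,z)=-1$. Here $L(z_1,z_2)=-Jz_1$, so the projection gives $(w_1,w_2)=(x,y)$ and $m=h$.

**Comparison with earlier proofs.** Compared with [CZ], no structure constants are computed and no types of complex structure are distinguished. One construction covers all the cases of [CZ] and [LZ].

Compared with [K] and [CC], the nonlinear existence argument disappears. The volume functional, its first variation, the bound on the slice, the compactness argument and the exclusion of a boundary maximum are all replaced by one orthogonal projection. No theorem of Hermitian geometry is imported: the six-term formula in Lemma 1 yields both the case of [AI] that is needed and Lemma 3.

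The price is generality. Kwong's argument needs no ideal, and hence no analogue of Lemma 3. The simplification claimed here concerns Theorem A, not his more general theorem.

**Sources of ideas.** Facts (a)–(c) are standard. Correcting a pluriclosed metric by $(d\alpha)^{1,1}$ until it becomes balanced is the strategy of [K]. Lemma 2 is the Lie algebra case of the theorem in [AI] that a metric which is both balanced and pluriclosed is Kähler. Lemma 1 is a version, for two different lists, of the trace computation behind that theorem.

Keeping $h$ on the ideal while changing the complement occurs in [LZ] and in [CZ, Appendices A and B]. What is added here is the choice of the complement by orthogonal projection, together with the observation that the orthogonality condition itself supplies the 1-form $\alpha$.
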